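\documentclass[amsmath,amssymb,nofootinbib,12pt]{revtex4-2}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Exactly three families from a flavor-dependent $U(1)$ extension without asymptotic freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gauge charge $X$ that equals $z$ for all leptons and $\pm z$ for quarks is known to make the family number $N_f$ a multiple of three, and QCD asymptotic freedom then leaves $N_f=3$ and $6$. We obtain $N_f=3$ uniquely, without asymptotic freedom and without prescribing the quark or right-handed neutrino charges. The upper bound on $N_f$ comes from the cubic and gravitational anomalies. We solve them for every $N_f$ when there are at most five right-handed neutrinos with at most two distinct rational charges, and find that families never outnumber right-handed neutrinos. Arbitrary charges also give $N_f=3$ if neutrinos are Majorana particles and the right-handed masses come from one Higgs singlet, or from two whose relative phase is massive. The number five is optimal. For two charges exactly three assignments survive: the two used previously, and a fractional one that supports dark matter and three scotogenic neutrino masses.
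\end{abstract}

\maketitle

\section{Introduction}

The standard model (SM) does not explain why neutrinos are massive, what dark matter is, or why quarks and leptons come in three families \cite{PDG}. Its anomalies cancel within each family, so they carry no information on the family number $N_f$.

An extra $U(1)_X$ gauge symmetry can address all three questions. Loi and Dong \cite{LD} assigned a charge $z$ to every lepton and $\pm z$ to the quarks, and found that $N_f$ must be a multiple of three. QCD asymptotic freedom reduces the options to $N_f=3$ and $6$, and the first is then chosen because it is observed. Taking three right-handed neutrinos, at least two of them identical, they built a seesaw model with charges $(1,1,1)z$ and a scotogenic model with charges $(4,4,-5)z$. The latter charges are familiar from $B-L$ \cite{ADH,MP}, and the dark matter sector was revisited in \cite{DM26}.

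Divisibility by three is also the outcome of anomaly arguments in the 3-3-1 model \cite{331}, in six dimensions \cite{DP}, and for discrete symmetries \cite{GEM}. The topological argument of \cite{WWY} selects three families and three colors as its smallest nontrivial case. Ref.~\cite{LDND} reaches $N_f=3$ without asymptotic freedom, but it prescribes every quark and lepton charge through a periodic function of the family index. General solutions of the anomaly equations at fixed fermion content are given in \cite{CDF,AGT}. The work closest to ours is that of Dobrescu and Fox \cite{DF}, who studied the equation for three right-handed neutrinos at arbitrary $N_f$. They showed that it permits infinitely many family numbers, including $3,8,21,27,55$, and they solved its special case with two equal charges.

In this work, we remove the asymptotic freedom condition, the observational choice between three and six, and the prescribed quark charges from the argument of \cite{LD}. We do not fix the number of right-handed neutrinos to three. The main new steps are the complete solution of the anomaly equations for four and five right-handed neutrinos with two charges, and a bound on $N_f$ for arbitrary charges that follows from the Higgs sector. Some assumption about the spectrum cannot be avoided, since two copies of an anomaly-free spectrum are again anomaly free. Ours hold in both models of \cite{LD}, and we show by examples that their numerical limits cannot be relaxed.

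Section \ref{sec2} states the result and treats the quark sector. Sections \ref{sec3} and \ref{sec4} prove the upper bounds on $N_f$. Section \ref{sec5} builds a model on the additional solution, and Sec.~\ref{sec6} concludes.

\section{\label{sec2}$U(1)_X$ anomaly cancellation}

\subsection{Anomaly equations and main result}

We consider the group $SU(3)_C\otimes SU(2)_L\otimes U(1)_Y\otimes U(1)_X$ with $N_f\geq1$ families. On the $i$th family,
\be X=z(3q_iB+L),\qquad z\neq0, \ee
and the Higgs doublet $\Phi$ has $X=0$. From now on charges are quoted in units of $z$, so leptons have charge $1$ and quarks have charge $q_i$. The only other fermions are $N_R$ right-handed neutrinos, which are SM singlets with charges $r_1,\dots,r_{N_R}$. We take $U(1)_X$ to be compact, so all charges are rational.

The $[SU(3)_C]^2U(1)_X$ and $[U(1)_X]^2U(1)_Y$ anomalies vanish in each family. The $[SU(2)_L]^2U(1)_X$ and $[U(1)_Y]^2U(1)_X$ anomalies both vanish if and only if
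\be N_f=-3\sum_{i=1}^{N_f}q_i. \label{weak}\ee
The gravitational and cubic anomalies require
\be \sum_{i=1}^{N_R}r_i=N_f,\qquad \sum_{i=1}^{N_R}r_i^3=N_f. \label{cubic}\ee

The charges of the scalars with vacuum expectation values (VEVs) generate a group $s\mathbb Z$ with $s>0$. An operator respects the residual symmetry of $U(1)_X$ precisely when its charge lies in $s\mathbb Z$. For the quarks we consider two alternative conditions.
\begin{enumerate}
\item[(Q1)] The $q_i$ are arbitrary integers.
\item[(Q2)] The $q_i$ take two values that differ by $s$, the smallest splitting compatible with quark mixing. The residual symmetry allows the proton decay operator with three quarks and one lepton.
\end{enumerate}
For the right-handed neutrinos we consider three alternative conditions.
\begin{enumerate}
\item[(R1)] After neutral fields and vectorlike pairs are discarded, $N_R\leq5$ and the $r_i$ take at most two values.
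\item[(R2)] In total $N_R\leq5$, and the $r_i$ are arbitrary. The group $U(1)_X$ is broken by one Higgs singlet, or by two with charge magnitudes $s$ and $\kappa s$, where $\kappa=1,2,3$. The renormalizable mass matrix of the right-handed neutrinos is nonsingular, and the active neutrinos have Majorana masses.
\item[(R3)] There is one right-handed neutrino per family, the $r_i$ are integers, and all of them are equal with exactly one exception.
\end{enumerate}
The values of $\kappa$ in (R2) are those for which a renormalizable potential of the two singlets can give mass to their relative phase. Condition (R3) places no bound on $N_R$.

Our main result is the following. \emph{Either quark condition, combined with any one of the three neutrino conditions, implies}
\be N_f=3. \label{main}\ee
\emph{Under (R1) the neutrino charges are then one of the three sets}
\be (1,1,1),\qquad (4,4,-5),\qquad \left(\tfrac25,\tfrac25,\tfrac25,\tfrac25,\tfrac75\right). \label{three}\ee
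\emph{Moreover, (R1) alone implies $N_f\leq N_R$, whatever the quark charges are.}

\subsection{Divisibility by the color number}

Under (Q1), Eq.~(\ref{weak}) shows at once that $3$ divides $N_f$. This is the argument of \cite{LD}, which does not need $q_i=\pm1$.

Under (Q2), let $m$ families have quark charge $q+s$ and the others $q$, with $0<m<N_f$. The proton decay operator is allowed if $3q+1=Js$ for an integer $J$. Equation (\ref{weak}) becomes $JN_f+3m=0$, so $J=-1$ or $-2$. Hence
\be N_f=3m\qquad\text{or}\qquad 2N_f=3m, \ee
and again $3$ divides $N_f$. For $s=2$ the first branch gives charge $-1$ to two thirds of the quark families and $+1$ to the rest. The assignment postulated in \cite{LD} is thus one of two derived possibilities.

It remains to exclude $N_f=6,9,\dots$. This is immediate for (R3). By the linear equation in (\ref{cubic}), $N_f-1$ charges equal $1+t$ and the last equals $1-(N_f-1)t$, where $t$ is a nonzero integer. The cubic equation becomes
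\be N_f(N_f-1)\,t^2\,[3-(N_f-2)t]=0. \ee
For $N_f\geq3$ this forces $N_f=3$ or $5$, and only the first is a multiple of three. Conditions (R1) and (R2) are treated in Secs.~\ref{sec3} and \ref{sec4}.

\subsection{Optimality of the conditions}

The following solutions of Eq.~(\ref{cubic}) mark the limits of the result. Those with $N_f=6$ can be combined with the quark charges $(-1,-1,-1,-1,1,1)$.
\begin{enumerate}
\item Six right-handed neutrinos of charge $1$ give $N_f=6$. The inequality $N_f\leq N_R$ also fails at $N_R=6$, since $(3,3,3,3,3,-5)$ gives $N_f=10$.
\item The set $(2,2,3,3,-4)$ gives $N_f=6$. It has three distinct charges and becomes massive with Higgs singlets of charges $2,4,6$. Thus (R1) cannot be extended to three charges, nor (R2) to three singlets.
\item The set $(2,6,5,-7)$ gives $N_f=6$ and becomes massive with singlets of charges $2$ and $8$. Thus (R2) cannot be extended to $\kappa=4$.
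\item The set $(a,a,N_f-2a)$ solves Eq.~(\ref{cubic}) for some real $a$ at every $N_f$. Charge quantization is therefore essential in (R1).
\end{enumerate}

\section{\label{sec3}Right-handed neutrinos with two charges}

\subsection{Reduction to finitely many equations}

Assume (R1). If all $r_i$ are equal, Eq.~(\ref{cubic}) gives $r_i=1$ and $N_f=N_R$. Otherwise $k$ fields have charge $a$ and $n$ fields have charge $b$, with $k\geq n\geq1$, $k+n\leq5$, $ab\neq0$ and $a\neq\pm b$.

If $k=n$, dividing the two equations gives $(N_f/k)^2+3(a-b)^2=4$. Here $k\leq2$ and $a\neq b$, so $N_f/k=1/2$, $1$ or $3/2$, and $(a-b)^2=5/4$, $1$ or $7/12$. Only the middle value is a rational square, and it gives $ab=0$. We are left with $(k,n)=(2,1),(4,1),(3,1),(3,2)$.

Write $a=\rho u$ and $b=-\rho w$ with coprime integers $u,w$, and define
\be S=ku-nw,\qquad C=ku^3-nw^3. \ee
Equation (\ref{cubic}) reads $N_f=\rho S=\rho^3C$, whence
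\be S^3=N_f^2\,C,\qquad \rho=N_f/S. \label{SC}\ee
We choose the overall sign of $(u,w)$ so that $S,C>0$. Pairs with $uw=0$ or $u=\pm w$ violate our assumptions and will be called degenerate.

Eliminating $w$ gives
\be n^2C=-k(k^2-n^2)u^3+3k^2u^2S-3kuS^2+S^3. \label{elim}\ee
Let $p$ be a prime that divides $C$ but not $3kn$. By (\ref{SC}) it divides $S$. It then cannot divide $u$, so by (\ref{elim}) it divides $k^2-n^2$. Let $e$ and $g$ be the exponents of $p$ in $S$ and in $k^2-n^2$. If $e\neq g$, the exponent of $p$ in $C$ is $\min(e,g)$. If $e=g$, it is at least $g$ by (\ref{elim}), and it is $3g$ minus a nonnegative even number by (\ref{SC}).

Cubes are $0,\pm1$ modulo $9$, so $9$ never divides $C$. When $kn$ is even, the power of $2$ in $C$ is read off modulo $8$. Altogether $C=2^{e_2}3^{e_3}5^{e_5}$, with $e_3=0,1$ and
\be
\begin{array}{c|cccc}
(k,n)&(2,1)&(4,1)&(3,1)&(3,2)\\ \hline
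e_2&\ 0,1\ &\ 0,2\ &\ 0,1,2,3,5,7,9\ &\ 0,1\ \\
e_5&0&0,1,3&0&0,1,3
\end{array}\label{exps}
\ee
This list does not depend on $N_f$. We now solve the resulting equations for $u$ and $w$.

\subsection{Three auxiliary equations}

Let $x$ and $y\geq1$ be coprime integers. We show that
\begin{align}
x^3-2y^3\text{ divides }30\ &\Rightarrow\ x/y\in\{-2,-1,0,\tfrac12,1,\tfrac54,\tfrac43,2\},\label{T1}\\
x^3-2y^3=\pm125d,\ \ d\mid6\ &\Rightarrow\ x/y=-\tfrac47,\label{T2}\\
x^3-3y^3\text{ divides }24\ &\Rightarrow\ x/y\in\{-1,0,1,\tfrac32,3\}.\label{T3}
\end{align}
We use Voutier's bounds (Corollary 2.2 and Table 1 of \cite{Voutier}), valid for all integers $x$ and $y\geq1$:
\be |2^{1/3}-x/y|>0.25\,y^{-2.4325},\qquad |3^{1/3}-x/y|>0.37\,y^{-2.6974}. \label{V}\ee
We also use two facts about the continued fraction of an irrational $\xi$ \cite{HW}. A reduced fraction with denominator $y$ that lies within $1/(2y^2)$ of $\xi$ is a convergent. A convergent with denominator $y$, followed by one with denominator $y'$, is farther than $1/[y(y+y')]$ from $\xi$.

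For $D=2,3$ put $\theta=D^{1/3}$ and $t=x/y$. Then
\be G\equiv x^3-Dy^3=y^3(t-\theta)P,\qquad P=t^2+\theta t+\theta^2\geq\tfrac34\theta^2>1. \label{G}\ee

For (\ref{T1}), the range $y\leq12$ is checked by comparing $2y^3$ with the neighboring cubes, and it gives the stated list. If $y\geq13$, Eq.~(\ref{G}) gives $|t-\theta|<0.012$ and hence $P>4.7$. Then $|t-\theta|<30/(4.7y^3)<1/(2y^2)$, so $t$ is a convergent, and (\ref{V}) gives $y<303$. The convergents in this range are $29/23$, $34/27$, $63/50$, $286/227$ and $349/277$. They have $G=55,-62,47,-510,683$, none of which divides $30$.

For (\ref{T3}), the range $y\leq8$ gives the stated list. If $y\geq9$, then $|t-\theta|<0.022$ and $P>6.1$. Again $t$ is a convergent, and (\ref{V}) gives $y<2500$. The candidates $13/9$, $62/43$, $75/52$, $437/303$, $512/355$ and $949/658$ have $G=10,-193,51,-928,1103,-587$, none of which divides $24$.

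For (\ref{T2}), note that $53^3\equiv2\pmod{125}$ and that cubing permutes the invertible residues modulo $125$. Hence $x=53y-125j$, with $j$ an integer prime to $y$. For $y\leq12$ we have $|x|\leq16$. This leaves the coprime pairs $(x,y)=(-4,7)$ and $(11,12)$, with $G=-750$ and $-2125$. For $y\geq10^5$ we have $P>4.7$, and (\ref{V}) gives $|G|>750$. In the remaining range,
\be |\xi-j/y|<\frac{6}{y^3}<\frac1{2y^2},\qquad
\xi=\frac{53-2^{1/3}}{125}=[0;2,2,2,2,8,1,10,7,1,78,\dots], \ee
where $2^{1/3}=1.259921049894873\ldots$. So $j/y$ is a convergent obeying $y^2<6(y+y')$. The denominators above $12$ are
\be 29,\ 244,\ 273,\ 2974,\ 21091,\ 24065,\ 1898161,\ \dots \ee
Below $10^5$ only $y=29$ obeys the inequality. It has $x=37$ and $G=1875$, which is not of the required form. This proves (\ref{T2}).

\subsection{Multiplicities $(2,1)$ and $(4,1)$}

For $(2,1)$, $C=2u^3-w^3$ divides $6$. By (\ref{T1}) the nondegenerate ratios are $w/u=2$ and $5/4$. The first has $S=0$. The second has $S=C=3$, which gives $N_f=3$ and $(a,b)=(4,-5)$. This case is contained in \cite{DF} and is included for completeness.

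For $(4,1)$, write $2u/w=x/y$ in lowest terms. Then $|x^3-2y^3|$ equals $2C$ for odd $w$ and $C/4$ for even $w$. By (\ref{exps}), either (\ref{T1}) or (\ref{T2}) applies. Up to sign, the nondegenerate pairs are
\be
\begin{array}{c|cccccc}
(u,w)&(1,-2)&(1,4)&(1,2)&(5,8)&(2,3)&(2,-7)\\ \hline
S^3/C&18&0&-2&-144&25&9
\end{array}
\ee
Only the last two entries are positive squares. They give $N_f=5$ and $N_f=3$.

\subsection{Units of two cubic fields}

The remaining cases are solved in $\mathbb Q(\theta)$ with $\theta=3^{1/3}$, and in $\mathbb Q(\tau)$ with $\tau=12^{1/3}$. Their integral bases are $(1,\theta,\theta^2)$ and $(1,\tau,\tau')$, where $\tau'=18^{1/3}$, and their discriminants are $-243$ and $-972$ \cite{Cohen}. Note that $\tau^2=2\tau'$, $\tau'^2=3\tau$ and $\tau\tau'=6$. In either field, $c(\alpha)$ denotes the coefficient of the third basis element in $\alpha$.

The units of norm one are the integer powers of
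\be \epsilon_3=\theta^2-2\qquad\text{and}\qquad \epsilon_{12}=1+3(\tau-\tau'), \ee
respectively. To confirm this, we use Artin's inequality: in a cubic field with one real embedding and discriminant $\Delta$, the fundamental unit $E>1$ obeys $|\Delta|<4E^3+24$ \cite{FT}. In the first field this gives $E^2>14>\epsilon_3^{-1}\simeq12.5$. In the second it gives $E^3>237>\epsilon_{12}^{-1}\simeq165$. Finally, $\epsilon_{12}$ is not a square, because the reduction $\tau\to1$, $\tau'\to6$ modulo $11$ sends it to the nonresidue $8$.

We apply Skolem's method \cite{Mordell}. Let $\alpha$ and $\delta$ be integers of the field, with $c(\alpha)=0$ and $1+3\delta$ a unit. For every integer $j$ there is a 3-adically convergent expansion
\be c\left(\alpha(1+3\delta)^j\right)=\sum_{i\geq1}\binom ji3^i\,c(\alpha\delta^i). \label{sk}\ee
It has two consequences, in which $O(3)$ denotes a 3-adic multiple of $3$.
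\begin{enumerate}
\item[(S1)] We have $\binom ji=\frac ji\binom{j-1}{i-1}$, and $3^{i-1}/i=O(3)$ for $i\geq2$. The sum is therefore $3j[c(\alpha\delta)+O(3)]$. If $3\nmid c(\alpha\delta)$, it vanishes only at $j=0$.
\item[(S2)] Suppose $c(\alpha\delta)=c(\alpha\delta^3)=0$. Since $3^{i-2}/[i(i-1)]=O(3)$ for $i\geq4$, the sum is $9j(j-1)[c(\alpha\delta^2)/2+O(3)]$. If $3\nmid c(\alpha\delta^2)$, it vanishes only at $j=0,1$.
\end{enumerate}

\subsection{Multiplicities $(3,1)$}

Here $C=3u^3-w^3$. If $e_2\leq3$, Eq.~(\ref{T3}) leaves the nondegenerate ratios $w/u=3$ and $3/2$. They have $S^3/C=0$ and $-9$ and are excluded.

Now let $e_2=5,7,9$. If $3$ divides $C$, it divides $w$, and $C/3\equiv\pm1\pmod9$. This forces $e_2=9$. The value $C=512$ would give $w^3+8^3=3u^3$, which is impossible for $u\neq0$ because $3$ is not a sum of two rational cubes \cite{HW}. Thus $C=32$, $128$ or $1536$.

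The number $\alpha=u\theta-w$ has norm $C$. The prime $3$ is totally ramified, and $2$ is a product of prime ideals of degrees one and two. In the residue field $\mathbb F_4$ of the latter, $\theta\notin\mathbb F_2$, so this ideal does not divide $\alpha$. The ideal $(\alpha)$ is therefore fixed by $C$. Two solutions with the same $C$ differ by a factor $\epsilon_3^j$.

For $C=32$ and $128$ we have the solutions $(u,w)=(5,7)$ and $(1,-5)$, both with $3\nmid w$. Since $\epsilon_3^j\equiv1+j\theta^2\pmod3$, we get $c(\alpha\epsilon_3^j)\equiv-jw\pmod3$. A further solution thus needs $3\mid j$. But $\epsilon_3^3=1+3\delta$ with $\delta=4\theta^2-6\theta$, and $c(\alpha\delta)=-6u-4w$ is prime to $3$. By (S1) there is no further solution. Both pairs have $S=8$, and they give $N_f=4$ and $N_f=2$.

For $C=1536$, the number $\gamma=\theta(\theta^2-1)^3=9+8\theta-9\theta^2$ has norm $C$ and is nonzero in $\mathbb F_4$. A solution would be $\gamma\epsilon_3^j$ with $c_j\equiv c(\gamma\epsilon_3^j)=0$. Direct multiplication and the identity $\epsilon_3^3=1-12\epsilon_3-6\epsilon_3^2$ give
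\be (c_0,c_1,c_2)=(-9,27,-48),\qquad c_{j+3}=c_j-12c_{j+1}-6c_{j+2}. \ee
Running the recurrence in both directions shows that every $c_j$ is a multiple of $3$, and hence that $c_{j+3}\equiv c_j\pmod{18}$. The residues are $9,9,6$, so $c_j$ never vanishes.

\subsection{Multiplicities $(3,2)$}

Here $C=3u^3-2w^3$ takes one of twelve values, and $\alpha=u\tau-2w$ has norm $4C$. The primes $2$ and $3$ are totally ramified, and $5$ is a product of prime ideals of degrees one and two. In the residue field $\mathbb F_{25}$ of the latter,
\be \tau^2+3\tau+4=0,\qquad \tau\notin\mathbb F_5,\qquad \tau'=\tau+3,\qquad \epsilon_{12}=2. \label{F25}\ee
As before, $\alpha$ is nonzero in this field, so $(\alpha)$ is fixed by $C$. Six of the twelve values have the solutions
\be
\begin{array}{c|cccccc}
C&1&2&3&5&30&125\\ \hline
(u,w)&(1,1)&(0,-1)&(1,0)&(1,-1),\ (7,8)&(-2,-3)&(-1,-4)
\end{array}\label{list32}
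\ee
With $\delta=\tau-\tau'$ we have $c(\alpha\delta)=2(u+w)$. For $C=1,2,3,30,125$ this is prime to $3$, so (S1) shows that the listed solution is unique. For $C=5$ take $\alpha=\tau+2$. Then
\be \alpha\delta=2\tau-6,\qquad \alpha\delta^2=10\tau'-6\tau-12,\qquad \alpha\delta^3=96-42\tau. \ee
By (S2) the only solutions are $\alpha$ and $\alpha\epsilon_{12}=7\tau-16$, as listed.

The other six values have no solution. If $3$ divides $C$, then $C/3\equiv\pm1\pmod9$, which excludes $C=6,15,750$. For $C=10,250,375$, write $\alpha_C$ for a solution with the value $C$. Comparing ideals shows that
\be \frac{\alpha_{10}\,\alpha_1}{\alpha_5\,\alpha_2},\qquad
\frac{\alpha_{250}\,\alpha_1}{\alpha_{125}\,\alpha_2},\qquad
\frac{\alpha_{375}\,\alpha_1}{\alpha_{125}\,\alpha_3} \ee
would respectively be a unit. By (\ref{F25}), every unit reduces to an element of $\mathbb F_5$. Whenever $5$ divides $C$ we have $2w\equiv3u\pmod5$, so $\alpha_C$ reduces to a nonzero $\mathbb F_5$ multiple of $\tau-3$. Hence $\alpha_1/\alpha_2=(\tau-2)/2$ or $\alpha_1/\alpha_3=(\tau-2)/\tau$ would lie in $\mathbb F_5$. This contradicts $\tau\notin\mathbb F_5$.

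The nondegenerate pairs in (\ref{list32}) with $S\neq0$ are $(7,8)$ and $(-1,-4)$. They give $N_f=5$ and $N_f=1$.

\subsection{Implication for the family number}

Table \ref{tab1} collects all solutions with two distinct charges. Each has $N_f=k\pm n$, so $N_f\leq N_R\leq5$. If $3$ divides $N_f$, then $N_f=3$. Adding the solution with equal charges gives the list (\ref{three}). This completes the proof under (R1).

\begin{table}[h]
\begin{tabular}{c|ccccccc}
\hline\hline
$(k,n)$&$(2,1)$&$(3,1)$&$(3,1)$&$(4,1)$&$(4,1)$&$(3,2)$&$(3,2)$\\ \hline
$a$&$4$&$5/2$&$1/4$&$2$&$2/5$&$7$&$-1/5$\\
$b$&$-5$&$-7/2$&$5/4$&$-3$&$7/5$&$-8$&$4/5$\\
$N_f$&$3$&$4$&$2$&$5$&$3$&$5$&$1$\\
\hline\hline
\end{tabular}
\caption{\label{tab1}All rational solutions of Eq.~(\ref{cubic}) with at most five chiral right-handed neutrinos and two distinct charges, for any $N_f\geq1$.}
\end{table}

\section{\label{sec4}Right-handed neutrinos with arbitrary charges}

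Assume (R2), setting $\kappa=1$ if there is a single Higgs singlet. We group the fermions by their mass terms, as is done in deriving discrete anomaly conditions \cite{IR}. The Majorana mass operator of the active neutrinos has charge $2$, so $2/s$ is an integer. Thus $h\equiv s/2$ is one of $1,\frac12,\frac13,\dots$.

The mass matrix $M$ of the right-handed neutrinos is nonsingular, so some permutation $\sigma$ has $M_{i\sigma(i)}\neq0$ for all $i$. Since $M$ is symmetric, we may split every even cycle of $\sigma$ into transpositions. Each nonzero entry is a bare mass or a coupling to one Higgs singlet, so
\be \bar r_i\equiv\tfrac12(r_i+r_{\sigma(i)})\in\{0,\pm h,\pm\kappa h\},\qquad \sum_i\bar r_i=N_f. \ee
We also have
\be \tfrac12(r_i^3+r_{\sigma(i)}^3)=\bar r_i^{\,3}+\tfrac34\bar r_i(r_i-r_{\sigma(i)})^2\geq\bar r_i^{\,3}
\qquad\text{if }\bar r_i\geq0. \label{conv}\ee
Suppose that $N_f\geq6$ is a multiple of three. We distinguish three cases by the number of negative $\bar r_i$.
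\begin{enumerate}
\item None is negative. Then (\ref{conv}) and convexity give $\sum_ir_i^3\geq N_f^3/25>N_f$, contrary to (\ref{cubic}).

\item At least two are negative. Then $N_f\leq(3\kappa-2)h\leq7h$, which requires $h=1$, $\kappa=3$ and $N_f=6$. Three of the $\bar r_i$ must equal $3$, and the other two must add up to $-3$. Each of those is $-1$ or $-3$, so this is impossible.

\item Exactly one is negative. A transposition contributes two equal values, so the negative $\bar r_i$ lies in an odd cycle, possibly of length one. One of the fields $i,\sigma(i)$ has a charge $t\geq\bar r_i\geq-3$. Remove that field and pair the rest of its cycle consecutively. At most four fields remain, and all their averages $\bar r$ are nonnegative. Hence $t\leq N_f$, and (\ref{conv}) gives
\be N_f=\sum_ir_i^3\geq t^3+\frac{(N_f-t)^3}{16}. \label{ineq}\ee
For $t\geq0$ the right side is at least $N_f^3/25>N_f$. For $-3\leq t<0$ the right side minus $N_f$ increases with $N_f$, and at $N_f=6$ it equals
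\be \tfrac1{16}\left[120+|t|\,(108+18|t|-15t^2)\right]>0. \ee
In both ranges (\ref{ineq}) fails.
\end{enumerate}
Therefore $N_f=3$ under (R2) as well, and the proof of (\ref{main}) is complete.

\section{\label{sec5}Fractional $U(1)_X$ model}

The first two sets in (\ref{three}) define the conventional and alternative models of \cite{LD}. The third is, like any anomaly-free set, a special case of the general parametrization in \cite{CDF}. We show that it accommodates neutrino mass and dark matter with the same number of scalars as the alternative model, whose construction we follow.

\subsection{Particle content}

We take $q_i=(-1,-1,1)$ and add the fields of Table \ref{tab2} to the SM. The VEVs are $\langle\Phi^0\rangle=v/\sqrt2$ and $\langle\chi_{1,2}\rangle=\Lambda_{1,2}/\sqrt2$, while $\phi$ and $\eta$ have none.

\begin{table}[h]
\begin{tabular}{l|cccc}
\hline\hline
Multiplets&$SU(2)_L$&$U(1)_Y$&$U(1)_X$&$Z_2$\\ \hline
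$\nu_{AR}$ $(A=1,\dots,4)$&$\bf1$&$0$&$2z/5$&$-$\\
$\nu_{5R}$&$\bf1$&$0$&$7z/5$&$+$\\
$\chi_1$&$\bf1$&$0$&$-4z/5$&$+$\\
$\chi_2$&$\bf1$&$0$&$14z/5$&$+$\\
$\phi=(\phi^0,\phi^-)^T$&$\bf2$&$-1/2$&$3z/5$&$-$\\
$\eta$&$\bf1$&$0$&$-7z/5$&$-$\\
\hline\hline
\end{tabular}
\caption{\label{tab2}New fields of the fractional model. All are color singlets.}
\end{table}

The phase-dependent terms of the potential are built from $\chi_1$, $\chi_2$, $\eta$, $\Phi\phi$ and their conjugates. These have charges $-4,14,-7,3$ in units of $z/5$. Up to dimension four the only such invariants are
\be V\supset\mu\,\chi_2\eta\eta+\lambda\,\Phi\phi\,\eta\chi_1^*+\text{H.c.} \label{pot}\ee
The potential thus has the same form as in the alternative model, and it shares that model's physical Goldstone boson.

\subsection{Matter parity and implication for dark matter}

The VEVs give $s=2/5$, so the residual symmetry is generated by $(-1)^{5X/z}$. Its product with fermion parity is the $Z_2$ of Table \ref{tab2}, under which all SM fields are even. The lightest odd particle is exactly stable and, if neutral, is a dark matter candidate.

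No scalar has the charge needed to couple $\nu_{5R}$ to a lepton doublet or to $\nu_{AR}$. The renormalizable Lagrangian is therefore even in $\nu_{5R}$, which provides a second candidate. As in \cite{LD}, this second parity is accidental and can be broken by higher-dimensional operators.

\subsection{Fermion mass and scotogenic mechanism}

The product $\chi_1\chi_2$ has charge $2z$, so the third quark family mixes with the others through the dimension-six operators used in \cite{LD}. The neutrino couplings are
\be {\cal L}\supset h_{iA}\bar l_{iL}\phi\,\nu_{AR}+\tfrac12f_{AB}\,\bar\nu^c_{AR}\nu_{BR}\chi_1
+\tfrac12f_5\,\bar\nu^c_{5R}\nu_{5R}\chi_2^*+\text{H.c.} \ee
We take $f_{AB}$ diagonal and call the resulting masses $M_A$. By (\ref{pot}), the real ($+$) and imaginary ($-$) parts of $(\phi^0,\eta)$ have the squared mass matrices
\be {\cal M}_\pm^2=\begin{pmatrix}m_\phi^2&\mp\lambda v\Lambda_1/2\\
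\mp\lambda v\Lambda_1/2&m_\eta^2\pm\sqrt2\mu\Lambda_2\end{pmatrix}, \ee
where $m^2_{\phi,\eta}$ collect the phase-independent terms. The scotogenic loop \cite{Ma,LD} gives
\be (m_\nu)_{ij}=\sum_{A=1}^4\frac{h_{iA}h_{jA}M_A}{32\pi^2}
\left[F_A({\cal M}_+^2)-F_A({\cal M}_-^2)\right]_{11},\qquad
F_A(x)=\frac{x\ln(x/M_A^2)}{x-M_A^2}. \ee
For generic nonzero $\lambda$ and $\mu$ the loop factors do not vanish. Every complex symmetric $3\times3$ matrix is a sum of three symmetric matrices of rank at most one, so any neutrino mass pattern and mixing can be reproduced. In the alternative model the sum has only two terms, and one neutrino stays massless at this order.

\subsection{FCNC and collider bounds}

The new gauge boson has the mass
\be m_{Z'}^2=4g_X^2z^2\bar\Lambda^2,\qquad \bar\Lambda^2=\frac{4\Lambda_1^2+49\Lambda_2^2}{25}. \ee
Its couplings to SM fermions equal those in \cite{LD}. The limits on $\bar\Lambda$ found there from flavor-changing neutral currents (FCNCs) and LEP-II therefore apply unchanged, under the same assumptions on quark mixing.

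The decays do differ. With fermion masses neglected, the fermionic width of $Z'$ is proportional to $45+\sum_ir_i^2$. The $e^+e^-$ channel takes a fraction $1/24$, $1/51$ and $5/119$ of it for the three sets in (\ref{three}), respectively.

\section{\label{sec6}Conclusion}

We have shown that the anomalies of a lepton-universal $U(1)_X$ can fix the family number to exactly three. The weak anomaly makes $N_f$ a multiple of three for any integer quark charges. It does the same for minimally split quark charges when proton decay is not exactly forbidden. The cubic and gravitational anomalies then remove all higher multiples under any of the conditions (R1)--(R3). Neither asymptotic freedom nor the observed family number is used.

The result is conditional on the right-handed neutrino sector, and the limit of five fields in (R1) and (R2) is the weakest possible. With at most two distinct charges, the two assignments of \cite{LD} and the fractional one are the only solutions. The fractional model has a gauge-stabilized dark matter candidate and allows three massive neutrinos at one loop. Its relic density has not been computed here.

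\end{document}
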